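\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\e}{\bm e}
\newcommand{\ph}{\bm\phi}
\begin{document}
\title{The decay $\omega(782)\to5\pi$ in chiral theory at one loop.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The amplitude for five pion production by an isoscalar vector field, the
$\omega(782)$ or a virtual photon, is calculated at next-to-leading order of
the chiral expansion for arbitrary pion momenta. All pion loops and higher
derivative terms of this order are included. For a field coupled to a
conserved current, no constants appear beyond those of the three pion
amplitude and of $\pi\pi$ scattering. At threshold the loop integrals are
done in closed form. Their effect on the ratio of the five pion and three
pion amplitudes is $-(0.32\pm0.03)-0.48i$ times its leading value, so chiral
loops are not negligible even for pions at rest. Combined with $\rho$
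exchange, they are estimated to multiply the tree level branching ratios of
$\omega\to\pi^+\pi^-3\pi^0$ and $2\pi^+2\pi^-\pi^0$ by $0.7\pm0.3$.
\end{abstract}
\maketitle

Low energy $e^+e^-$ colliders and intense photon beams produce $\omega(782)$
mesons in large numbers, and the pions of the decay $\omega\to5\pi$ have
momenta of only about 75 MeV. Achasov and Kozhevnikov \cite{ak00} therefore
proposed this decay as a test of chiral models of vector mesons
\cite{hls}, and found branching ratios near $10^{-9}$. Their later evaluation
of all tree diagrams of the hidden local symmetry (HLS) model \cite{ak03}
gave\footnote{The second number includes the 6\% correction reported in
Ref.~\cite{ak05}.}
\begin{equation}
B^{\rm tree}_{\omega\to\pi^+\pi^-3\pi^0}=3.6\times10^{-9},\qquad
B^{\rm tree}_{\omega\to2\pi^+2\pi^-\pi^0}=3.3\times10^{-9}.
\label{btree}
\end{equation}
The $a_1$ meson was added, also at tree level, in Ref.~\cite{ak05}. Apart
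from the $\rho$ width, these papers omit chiral loops, which were expected to
be small because the pions are slow. One-loop amplitudes are known for
$\gamma^*\to3\pi$ \cite{bbc}, $\gamma^*\to4\pi$ \cite{eu,unt}, and six pions
\cite{bh}, but to our knowledge not for the present process.

This paper supplies the pion loops and the higher derivative terms that
accompany them. The results are the full next-to-leading order amplitude,
Eq.~(\ref{amp}), its threshold value, Eq.~(\ref{thr}), and the low energy
relation between five and three pion production, Eq.~(\ref{ratio}). These are
exact at the stated order in the isospin limit. The branching ratios deduced
from them at the end require further approximations and are an estimate.

The pions are described by the unit four-vector $n=(n_0,\ph)$. The frame and
the connection on this three-sphere are
\begin{equation}
\bm a_\mu=\partial_\mu\ph+\frac{\ph\,(\ph\cdot\partial_\mu\ph)}{n_0(1+n_0)},
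\qquad
\bm v_\mu=\frac{\ph\times\partial_\mu\ph}{1+n_0}.
\label{av}
\end{equation}
Where convenient, an isovector $\bm v$ is identified with the matrix
$v^{ab}=\varepsilon^{abc}v^c$. Then $D_\mu=\partial_\mu+v_\mu$,
$D_\mu\bm a_\nu=D_\nu\bm a_\mu$, and the curvature is
$R^{ab}_{\mu\nu}=a^a_\mu a^b_\nu-a^a_\nu a^b_\mu$. With
$X_{\mu\nu}=\bm a_\mu\cdot\bm a_\nu$, $X=X^\mu_\mu$, and $Y=M^2(n_0-1)$, the
Lagrangian of Gasser and Leutwyler \cite{gl} is, up to a field redefinition,
\begin{equation}
{\cal L}=F^2\left(\tfrac12X+Y\right)+l_1X^2+l_2X_{\mu\nu}X^{\mu\nu}
+l_4M^2n_0X+(l_3+l_4)M^4n_0^2 .
\label{lag}
\end{equation}
The physical pion mass and decay constant are denoted by $m$ and
$f=92.4$ MeV. We use dimensional regularization and put $N=16\pi^2$. The
tadpole integral is $I$, and the bubble is $J(s)=J(0)+\bar J(s)$ with
\begin{equation}
\bar J(s)=-\frac1N\int_0^1dx\,\ln\left[1-x(1-x)s/m^2-i0\right].
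\end{equation}
The usual scale independent constants $\bar l_i$ are defined by
$l_i=\frac12\gamma_i[(\bar l_i-1)/N-J(0)]$, where
$\gamma_{1,2,3,4}=\frac13,\frac23,-\frac12,2$.

The isoscalar field $\omega=\omega_\mu dx^\mu$, of momentum $q$, couples to
the volume form
$\Omega=a^1\wedge a^2\wedge a^3=d\phi^1\wedge d\phi^2\wedge d\phi^3/n_0$:
\begin{equation}
S_\omega=hf^3\int\omega\wedge\left(1+c_qq^2+c_mm^2n_0\right)\Omega .
\label{som}
\end{equation}
For the photon, $h=e/4\pi^2f^3$ is fixed by the anomaly \cite{wzw}. For the
$\omega$ meson, $h$ is fixed by the decay $\omega\to3\pi$.

The terms with $c_q$ and $c_m$ exhaust the gauge invariant operators of order
$p^6$ (see Ref.~\cite{bgt} for the general list). Indeed, such an operator
contains the dual field strength $\tilde\omega^{\mu\nu}=O(p^2)$. By
$G$ parity and isospin it also contains an odd number, at least three, of the
isovectors $\bm a_\mu=O(p)$ and $m^2\ph=O(p^2)$. After integration by parts
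and use of the equation of motion $D^\mu\bm a_\mu=-m^2\ph$, only two
contractions are left,
\[
\tilde\omega^{\mu\nu}D_\mu\bm a_\lambda\cdot(\bm a_\nu\times\bm a^\lambda),
\qquad
m^2\tilde\omega^{\mu\nu}\ph\cdot(\bm a_\mu\times\bm a_\nu).
\]
The two terms in Eq.~(\ref{som}) are independent, so they span the same
space.

For the photon this involves no assumption. For the $\omega$ meson it means
that the meson is treated as an external field coupled to a conserved
current, as in vector dominance; internal $\omega$ lines are not considered.
If current conservation is given up, operators such as $X\omega\wedge\Omega$
are also allowed. They leave the loops unchanged and add only a real
polynomial to the five pion amplitude. Its effect is indicated below.

To calculate the loops we use the background field method \cite{gl}, which
was applied to the anomalous action in Ref.~\cite{dw}. Displace $n$ along a
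geodesic with the tangent vector $\bm\xi/F$. The part of the leading
Lagrangian quadratic in $\bm\xi$ is
\begin{equation}
\tfrac12(D_\mu\bm\xi)^2-\tfrac12\xi^a(M^2\delta^{ab}+\sigma^{ab})\xi^b,
\qquad \sigma^{ab}=(X+Y)\delta^{ab}-a^a_\mu a^{b\mu}.
\label{quad}
\end{equation}
Since $\Omega$ is closed, its first variation is
$d[\bm\xi\cdot(\bm a\times\bm a)]/2F$, with exterior products understood.
Along the geodesic $\bm\xi$ is parallel and $\bm a$ varies by $D\bm\xi/F$.
The quadratic term of $\Omega$ is therefore
$d[(\bm\xi\times D\bm\xi)\cdot\bm a]/2F^2$. Hence all loops passing through
the anomalous vertex are summed by the replacement
\begin{equation}
\Omega\to\Omega+\frac1{2f^2}\,d(\bm W\cdot\bm a),\qquad
\bm W_\mu=\langle\bm\xi\times D_\mu\bm\xi\rangle ,
\label{repl}
\end{equation}
where the average is taken with Eq.~(\ref{quad}). The other loops correct the
pion equation of motion. Both $\bm W$ and the pion effective action are
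needed to fourth order in $\ph$. The amplitude is the term of $S_\omega$
linear in each of the five outgoing waves $\e_i\,e^{iq_ix}/f$, where $\e_i$
is the isospin vector of the $i$th pion.

In intermediate formulas we set $f=1$ and write $s_{ij}=(q_i+q_j)^2$, etc.
Subscripts on a field label the coefficient of the corresponding product of
waves. A factor $i$ is removed from the coefficients of $\bm a_\mu$,
$\bm v_\mu$, and $\bm W_\mu$, and those of $\bm v_\mu$ are called
$\bm B_\mu$. In the coordinates $\ph$ the four pion vertex is $s-m^2$ even
off the mass shell. At tree level one then has
\begin{align}
\ph_{ijk}&=\sum_{\rm cycl}\e_i(\e_j\cdot\e_k)\frac{s_{jk}-m^2}{m^2-s_{ijk}},
\nonumber\\
\bm a_{ijk}&=(q_i+q_j+q_k)\ph_{ijk}
+\tfrac12\sum_{\rm cycl}(q_j+q_k)\,\e_i(\e_j\cdot\e_k),\nonumber\\
\bm B_{ij}&=\tfrac12(q_j-q_i)\,\e_i\times\e_j,\label{blocks}\\
\bm B_{ijkl}&=\tfrac12\sum_{4\ \rm terms}(q_j+q_k+q_l-q_i)\,\e_i\times\ph_{jkl}
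+\tfrac12\sum_{6\ \rm terms}\bm B_{ij}(\e_k\cdot\e_l),\nonumber\\
\sigma^{ab}_{ij}&=-(s_{ij}-m^2)(\e_i\cdot\e_j)\delta^{ab}
+(\tfrac12s_{ij}-m^2)(e_i^ae_j^b+e_j^ae_i^b).\nonumber
\end{align}
The two sums in $\bm B_{ijkl}$ run over the choices of $i$ and of the pair
$ij$, respectively.

Consider first the current $\bm W$. It could be extracted from the
three-propagator functional of Unterdorfer \cite{unt}, but a direct
calculation is shorter. The propagator of $\bm\xi$ between the momenta $\ell$
and $\ell'$ is $G=G_0-G_0VG_0+G_0VG_0VG_0-\dots$, where
\[
G_0=(m^2-\ell^2)^{-1},\qquad V=\sigma-(B,\ell+\ell')-(B,B),
\]
and $(\,,)$ is the Lorentz product. As a matrix, $W_\mu$ is the integral of
$-(\ell+\ell')_\mu G-\{B_\mu,G\}$ with the measure $d^d\ell/i(2\pi)^d$. The
term linear in $\sigma$ vanishes. The term linear in $B$ is the scalar vacuum
polarization. It equals $2\nu(s)+sJ(0)/3$ times the transverse part of
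$B_\mu$, where
\begin{equation}
\nu(s)=\tfrac16(s-4m^2)\bar J(s)+\frac{s}{9N}.
\label{nu}
\end{equation}

At second order, divide four pions into an ordered pair of pairs
$\alpha,\beta$ with momenta $P_\alpha,P_\beta$, and let
$s=(P_\alpha+P_\beta)^2$. Note that $(B_\alpha,P_\alpha)=0$. Terms of $W_\mu$
proportional to $(P_\alpha+P_\beta)_\mu$ drop out of $d(\bm W\cdot\bm a)$ and
are omitted. The only surviving bubble is $\{B_\alpha,\sigma_\beta\}J(s_\beta)$.
In the triangle, assign the Feynman parameters $x$, $y$, $z=1-x-y$ to the
lines $k+P_\alpha$, $k-P_\beta$, $k$, and shift $k=\ell-xP_\alpha+yP_\beta$.
The current vertex becomes $2\ell+z(P_\alpha-P_\beta)$, and the other two
become $U_{\alpha,\beta}-2(B_{\alpha,\beta},\ell)$. The denominator is
$(\Delta-\ell^2)^3$. Here
\begin{gather}
U_\alpha=\sigma_\alpha-2y(B_\alpha,P_\beta),\qquad
U_\beta=\sigma_\beta+2x(B_\beta,P_\alpha),\nonumber\\
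\Delta=m^2-xzs_\alpha-yzs_\beta-xys-i0 .
\end{gather}
With $L=\ln(\Delta/m^2)$, the integrals of $2/(\Delta-\ell^2)^3$ and
$2\ell_\mu\ell_\nu/(\Delta-\ell^2)^3$ are $1/N\Delta$ and
$-\frac12g_{\mu\nu}[J(0)-L/N]$. The part of the current free of $J(0)$ is
thus
\begin{align}
W_{ijkl}={}&2\nu(s)B_{ijkl}+\sum_{(\alpha,\beta)}\bigg\{
\{B_\alpha,\sigma_\beta\}\bar J(s_\beta)
+\frac2N\int dx\,dy\,(B_\alpha U_\beta+U_\alpha B_\beta)L\nonumber\\
&-\frac{P_\alpha-P_\beta}{N}\int dx\,dy\,z\left[\frac{U_\alpha U_\beta}{\Delta}
+2(B_\alpha,B_\beta)L\right]\bigg\}.
\label{w4}
\end{align}
The sum has six terms, and the integrals run over $x,y,z\ge0$.

In the terms containing $\sigma$, the constant $J(0)$ cancels between the
bubbles and the triangles. What is left is
\[
\frac{J(0)}3\Big\{sB_{ijkl}+\sum_{(\alpha,\beta)}\big[
2B_\alpha(B_\beta,P_\alpha)-2(B_\alpha,P_\beta)B_\beta
-(P_\alpha-P_\beta)(B_\alpha,B_\beta)\big](-1)\Big\},
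\]
which is the expansion of $-\frac13J(0)D^\lambda R_{\lambda\mu}$. In
Eq.~(\ref{repl}) this gives an invariant local operator of order $p^6$, and
so only shifts $c_q$ and $c_m$. Its three pion vertex is
$(s_{12}+s_{13}+s_{23})J(0)/6=(q^2+3m^2)J(0)/6$. The finite constants are
therefore $c_q+J(0)/6$ and $c_m+J(0)/2$, and from now on $c_q$ and $c_m$
denote these sums. With the notation
$[a,b,c]=\varepsilon_{\mu\nu\lambda\sigma}\epsilon^\mu a^\nu b^\lambda c^\sigma$,
where $\epsilon$ is the polarization of the $\omega$, the three pion amplitude
is $F_3\,\e_1\cdot(\e_2\times\e_3)[q_1,q_2,q_3]$, where
\begin{equation}
F_3=h\left[1+c_qq^2+c_mm^2+\nu(s_{12})+\nu(s_{13})+\nu(s_{23})\right].
\label{f3}
\end{equation}
This is the two-flavor form of the result of Ref.~\cite{bbc}.

Next consider the pion effective Lagrangian \cite{gl}. The loops add to
Eq.~(\ref{lag}) the terms
$-\frac12I\,{\rm tr}\,\sigma+\frac14{\rm tr}\,\sigma J\sigma
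-\bm v_\mu\cdot[\nu+sJ(0)/6]\bm v^\mu$, with $s=-\partial^2$. One has
\[
{\rm tr}\,\sigma=2X+3Y,\qquad
{\rm tr}\,\sigma^2=X^2+X_{\mu\nu}X^{\mu\nu}+4XY+3Y^2,
\]
and at fourth order $2\bm v_\mu\cdot s\bm v^\mu$ is equivalent to
$X^2-X_{\mu\nu}X^{\mu\nu}$. The terms linear in $X$ and $Y$ turn $F,M$ into
$f,m$. The remaining local terms are
$\lambda_1X^2+\lambda_2X_{\mu\nu}X^{\mu\nu}+\lambda_3Y^2+\lambda_4XY$, with
the finite coefficients
\begin{equation}
\lambda_1=\frac{\bar l_1-1}{6N},\quad\lambda_2=\frac{\bar l_2-1}{3N},\quad
\lambda_3=\frac{4\bar l_4-\bar l_3-3}{4N},\quad\lambda_4=\frac{\bar l_4-1}{N}.
\end{equation}
We need the resulting vertex with one leg off the mass shell. Put $s=s_{jk}$,
$t=s_{ij}$, $u=s_{ik}$. In the $s$ channel, the product of the momenta is
$p_s=s/2-m^2$ for the pair on the mass shell and $p'_s=m^2-(t+u)/2$ for the
other pair; the $t$ and $u$ channels are analogous. The correction to
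$\ph_{ijk}$ is then
\begin{align}
\delta\ph_{ijk}={}&\sum_{\rm cycl}\e_i(\e_j\cdot\e_k)
\frac{A(s,t,u)}{m^2-s_{ijk}},\nonumber\\
A={}&8\lambda_1p_sp'_s+2\lambda_4m^2(p_s+p'_s)+2\lambda_3m^4
+\left[2p_sp'_s+2m^2(p_s+p'_s)+\tfrac32m^4\right]\bar J(s)\nonumber\\
&+\left\{[4\lambda_2+\bar J(t)]p_tp'_t+\tfrac12(s-u)\nu(t)
+(t\leftrightarrow u)\right\}.
\label{a4}
\end{align}
On the mass shell $p'=p$, and $A$ becomes the known one-loop $\pi\pi$
amplitude \cite{gl}.

Inserting these fields in Eqs.~(\ref{som}) and (\ref{repl}), one obtains the
five pion amplitude at next-to-leading order, for any momenta and charges:
\begin{align}
\frac{M_{5\pi}}h={}&\sum_{ij|klr}\Big\{(1+c_qq^2)(\e_i\cdot\e_j)\,
\e_k\cdot(\e_l\times\e_r)\,[q_k,q_l,q_r]\nonumber\\
&\quad+(\e_i\times\e_j)\cdot\left[(1+c_qq^2+c_mm^2)\ph_{klr}
+\delta\ph_{klr}\right][q_i,q_j,q]\nonumber\\
&\quad+\tfrac12\nu(s_{ij})\,[q,\;q_j-q_i,\;(\e_i\times\e_j)\cdot\bm a_{klr}]
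\Big\}
+\tfrac12\sum_{r=1}^5[q,\;\e_r\cdot\bm W_{ijkl},\;q_r].
\label{amp}
\end{align}
The first sum runs over the ten divisions into a pair and a triple. In the
second, $ijkl$ are the four pions other than $r$. The amplitude is finite,
and its only constants are those of Eq.~(\ref{f3}) and
$\bar l_1,\dots,\bar l_4$.

This expression simplifies greatly for slow pions. In the $\omega$ rest frame
each of its terms contains a vector product of two pion momenta, and the
coefficients have finite limits at threshold (for the triangle this is shown
below). The leading term is thus a combination of the
${\bf q}_i\times{\bf q}_j$, and it is unique up to a factor. To see this, note
that in an isoscalar amplitude of five pions each Cartesian isospin index
must occur an odd number of times. All components therefore follow from the
one with indices $(1,2,3,3,3)$. By Bose symmetry this component involves only
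${\bf q}_1$, ${\bf q}_2$, and
${\bf q}_3+{\bf q}_4+{\bf q}_5=-{\bf q}_1-{\bf q}_2$, so it equals
$F_5[q_1,q_2,q]$ with some constant $F_5$. The invariant amplitude having
this component is
\begin{equation}
M_{5\pi}\simeq\frac{F_5}5\sum_{ij|klr}(\e_i\cdot\e_j)\,\e_k\cdot(\e_l\times\e_r)
\left([q_k,q_l,q]+[q_l,q_r,q]+[q_r,q_k,q]\right).
\end{equation}
For both charge modes this reduces, up to a phase, to
\begin{equation}
M_{5\pi}\simeq F_5\,[K_+,K_-,q],
\label{univ}
\end{equation}
where $K_\pm$ is the total momentum of the $\pi^\pm$ mesons.

To find $F_5$ we adapt Brown's generating function for threshold amplitudes
\cite{brown}. Take the free wave $\zeta\,\e({\bf x})$, where
$\zeta\propto e^{imx^0}$ and $\e=(\eta_1,\eta_2,1)$. Here $\eta_1,\eta_2$ are
long spatial waves, each kept to first order, so that $\e^2=1$. Up to terms
of second order in the gradients, the solution is
$n=(\cos\theta,\e\sin\theta)$. Equations (\ref{blocks}) and (\ref{a4}) give
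\begin{equation}
\sin\theta=\zeta-\frac{9+b}{48}\zeta^3+\dots,\qquad
b=\frac3{m^2}A(4m^2,4m^2,4m^2).
\end{equation}
At this point $p=m^2$, $p'=-3m^2$, and $\bar J(4m^2)=2/N$, whence
\begin{equation}
b=-\frac{m^2}N\left(12\bar l_1+24\bar l_2+\tfrac32\bar l_3+6\bar l_4
+\tfrac{87}2\right).
\label{b}
\end{equation}
In this background $\bm a=\e\,d\theta+\sin\theta\,d\e$ and
$\bm v=(1-\cos\theta)\,\e\times d\e$, where
$1-\cos\theta=\zeta^2/2-\zeta^4/16+\dots$ at tree level. The current is
therefore
\begin{equation}
\bm W=w\,\e\times d\e,\qquad
w=\nu(4m^2)\zeta^2+\left[\tau-\tfrac18\nu(16m^2)\right]\zeta^4,
\label{w}
\end{equation}
where $\tau$ comes from the sum in Eq.~(\ref{w4}). The right hand side of
Eq.~(\ref{repl}) becomes
\[
\left[\sin^2\theta\,d\theta+d(w\sin\theta)\right]\wedge d\eta_1\wedge d\eta_2 .
\]
Let $k$ be the common momentum of the three $\pi^3$. The term
$\zeta^4d\zeta$ produces the amplitude $3!\,[q_1,q_2,k]=2[q_1,q_2,q]$, so
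$F_5$ is twice its coefficient. Including the constants of Eq.~(\ref{som}) at
$q^2=25m^2$, we get
\begin{equation}
F_5=-\frac h8\left[7+(175c_q+15c_m)m^2+\tfrac53b+15\nu(4m^2)+10\nu(16m^2)
-80\tau\right].
\label{f5}
\end{equation}

It remains to evaluate $\tau$. Take three $\pi^3$ with momentum $k$ and one
$\pi^1$ with momentum $k+\kappa$, and work to first order in $\kappa$. For
$\alpha=\pi^3\pi^1$ and $\beta=\pi^3\pi^3$ one has $P_\alpha-P_\beta=\kappa$,
$B_\beta=0$, and
\[
B_\alpha^{31}=-B_\alpha^{13}=\kappa/2,\qquad
\sigma_\alpha^{31}=\sigma_\alpha^{13}=m^2,\qquad
\sigma_\beta=-m^2{\rm diag}(3,3,1).
\]
Hence $\{B_\alpha,\sigma_\beta\}^{31}=-2m^2\kappa$ and
$[\sigma_\alpha,\sigma_\beta]^{31}=-2m^4$. The sum in Eq.~(\ref{w4})
contributes $3!\,\tau\kappa$ to $W^{31}$, so that
\begin{equation}
\tau=\frac{m^2}N\left[-2+\int dx\,dy\left(\frac{m^2z}\Delta-2L\right)\right],
\qquad\frac\Delta{m^2}=1-4(x+y)+4(x-y)^2 .
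\end{equation}
The derivative of $\Delta$ with respect to $x+y$ does not vanish. The same is
true near threshold, where an integration by parts thus removes $1/\Delta$
and leaves only integrable logarithms. This justifies taking the limit.

At fixed $\chi=|x-y|$ the quantity $\Delta/m^2$ runs linearly from
$\Delta_2=4\chi^2-3$ to $\Delta_1=(1-2\chi)^2$. Moreover,
$z=(\Delta/m^2-\Delta_2)/4$ and $dx\,dy\to d\chi\,d\Delta/4m^2$. Define
\begin{equation}
j=N\bar J(16m^2)=-\int_0^1d\chi\,\ln(\Delta_2-i0)
=2-\sqrt3\ln(2+\sqrt3)+\frac{i\pi\sqrt3}2 .
\end{equation}
The integrals over $0<\chi<1$ of $\Delta_1-\Delta_2$, $\Delta_1\ln\Delta_1$,
$\Delta_2\ln\Delta_1$, and $\Delta_2\ln\Delta_2$ are $2$, $-\frac29$,
$\frac{34}9$, and $2j-\frac89$, respectively. Consequently
\begin{equation}
\int dx\,dy\,\frac{m^2z}\Delta=\frac j8-\frac16,\qquad
\int dx\,dy\,L=-\frac j2-\frac13,\qquad
\tau=\frac{m^2}N\left(\frac98j-\frac32\right).
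\label{tau}
\end{equation}
Substituting Eqs.~(\ref{nu}), (\ref{b}), and (\ref{tau}) in Eq.~(\ref{f5})
and restoring $f$, we arrive at
\begin{align}
F_5&=-\frac h{8f^2}\left[7+(175c_q+15c_m)m^2-\frac{m^2}{16\pi^2f^2}\Lambda
\right],\label{thr}\\
\Lambda&=20\bar l_1+40\bar l_2+\frac52\bar l_3+10\bar l_4+\frac{1225}{18}
-70\sqrt3\ln(2+\sqrt3)+35\sqrt3\,\pi i .\nonumber
\end{align}

Two checks of this result can be made. The first is the divergence. Replacing
$\nu(s)$ by $sJ(0)/6$ in Eq.~(\ref{f5}) gives $220m^2J(0)/6$. The shifts of
$c_q$ and $c_m$ found from the three pion vertex give $(175+45)m^2J(0)/6$, as
they must.

The second check is unitarity, which fixes ${\rm Im}\,w$ from tree amplitudes
alone. Let the intermediate pions $\pi^3,\pi^1$ have momenta $\pm{\bf p}$.
The $P$ wave part of their elastic amplitude is $-{\bf p}\cdot\bm\kappa$, and
it produces ${\rm Im}\,\nu=\frac23{\bf p}^2\,{\rm Im}\,\bar J$. For
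$\pi^3\pi^1\to3\pi^3\pi^1$ at threshold, ${\bf p}^2=3m^2$. The six pion
vertex for each pairing is the sum of $s_\alpha-m^2$ over the three pairs.
With $\eta={\bf p}\cdot\bm\kappa/4m^2$, this vertex and the three classes of
pion pole diagrams give
\[
3m^2\left[-(3+8\eta)+\left(\tfrac92+\tfrac{15}2\eta\right)-\tfrac98
-\left(\tfrac98+3\eta\right)\right]
=-\tfrac94m^2-\tfrac{21}8\,{\bf p}\cdot\bm\kappa .
\]
The $\zeta^4$ term of $w$ must therefore have the imaginary part
$\frac1{3!}\cdot\frac{21}8\cdot2m^2\,{\rm Im}\,\bar J
=\frac78m^2\,{\rm Im}\,\bar J(16m^2)$. Equations (\ref{w}) and (\ref{tau})
give $\frac98-\frac14=\frac78$, in agreement.

Now divide $F_5$ by the three pion amplitude at the same $q^2=25m^2$, taken
at the center of the Dalitz plot, $s_{ij}=s_0=28m^2/3$. Both $h$ and $c_q$
cancel, and to next-to-leading order
\begin{equation}
\frac{F_5}{F_3(s_0)}=-\frac7{8f^2}\left(1+\frac87c_mm^2-\delta\right),\qquad
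\delta=\frac{m^2\Lambda}{112\pi^2f^2}+\frac{3\nu(s_0)}{f^2}.
\label{ratio}
\end{equation}
If the $\omega$ couples to a nonconserved current, then by Eq.~(\ref{univ})
all the additional operators amount to one real term $c_5m^2$ in the
parentheses. We take $\bar l_1=-0.4\pm0.6$, $\bar l_2=4.3\pm0.1$,
$\bar l_4=4.4\pm0.2$ \cite{cgl}, and $\bar l_3=2.9\pm2.4$ \cite{gl}, and add
the errors in quadrature. This gives $\Lambda=(124\pm14)+190i$. Together with
$3N\nu(s_0)/m^2=4.47+6.33i$ and $m=139.6$ MeV, one finds
\begin{equation}
\delta=(0.32\pm0.03)+0.48\,i .
\label{delta}
\end{equation}
The correction is large. The reason is that the pions in the loops are not
slow: a pair that turns into four pions at rest has momenta
$\sqrt3m\simeq240$ MeV.

The partial widths at the energy $E=\sqrt{q^2}$ follow from
Eq.~(\ref{univ}). Let $\Sigma=\sum m_i$ and $Q=E-\Sigma$, with the physical
pion masses. The nonrelativistic phase space volume is
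$R_5=\pi^6(\prod m_i)^{1/2}Q^5/60\Sigma^{3/2}$ \cite{byck}. Let $\mu_+$,
$\mu_-$, $\mu_0$ be the total masses of the pions of each charge. In a Maxwell
distribution with temperature $T$ and zero total momentum,
$\langle|{\bf K}_+\times{\bf K}_-|^2\rangle=6T^2\mu_+\mu_-\mu_0/\Sigma$ and
$\langle Q^2\rangle=42T^2$. By homogeneity, the average at fixed $Q$ is
$Q^2\mu_+\mu_-\mu_0/7\Sigma$. Multiplying by $E|F_5|^2R_5/6(2\pi)^{11}$ and
by the Bose factor $1/4$ or $1/6$, we obtain, to leading order in $Q$,
\begin{equation}
\Gamma_{\omega\to5\pi}=\frac{E\,|F_5|^2\,m_{\pi^+}^2m_{\pi^0}
(\prod m_i)^{1/2}\,Q^7}{2520\cdot2^{11}\,\pi^5\,\Sigma^{5/2}}\times
\begin{cases}1&(2\pi^+2\pi^-\pi^0),\\ 1/2&(\pi^+\pi^-3\pi^0).\end{cases}
\label{width}
\end{equation}
The ratio $2:1$ for equal masses is that of the isospin class $(311)$ of Pais
\cite{pais}. At $E=m_\omega=782.66$ MeV it is compensated by the different
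values of $Q$, 89.4 and 98.6 MeV. Both widths are then
$1.06\times10^{-21}|F_5|^2$ in GeV units.

For the physical decay the $\rho$ pole has to be kept beyond next-to-leading
order. Following the treatment of four pion production in Ref.~\cite{eu}, we
add the chiral correction to the resonance amplitude. This step depends on
the model. The HLS action of Ref.~\cite{ak03}, with no pointlike $\omega3\pi$
and $\omega\rho\rho\pi$ vertices, is
\[
hf^3\int\omega\wedge\left[\Omega+\tfrac13d(\hat{\bm\rho}\cdot\bm a)\right],
\qquad\hat{\bm\rho}=-g\bm\rho-\bm v,\qquad
h=6g_{\rho\pi\pi}g_{\omega\rho\pi}/m_\rho^2 .
\]
In the background used above, to first order in the gradients, the pion field
is unchanged and
$(\partial_0^2+m_\rho^2)\hat{\bm\rho}=-\partial_0^2\bm v$. The sum of these
tree diagrams at threshold is therefore given by Eqs.~(\ref{f3}) and
(\ref{f5}) with $b=\tau=c_q=c_m=0$ and $\nu(s)\to r(s)/3$, where
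$r(s)=s/(m_\rho^2-s)$:
\begin{equation}
F_5^{\rm tree}=-\frac h{24f^2}\left[21+15r(4m^2)+10r(16m^2)\right]
\equiv-\frac{7R}{8f^2}F_3^{\rm tree}(s_0),
\label{tree}
\end{equation}
with $F_3^{\rm tree}(s_0)=h[1+r(s_0)]$.

The choice $m=m_\omega/5$ puts the threshold at the $\omega$ mass and
reproduces the mean four pion mass of the real decay to 1\%. With
$m_\rho=775$ MeV, $\Gamma_\omega=8.68$ MeV, and the couplings
$g_{\rho\pi\pi}=5.89$, $g_{\omega\rho\pi}=14.3$ GeV$^{-1}$ of
Ref.~\cite{ak00}, Eqs.~(\ref{width}) and (\ref{tree}) give
$3.7\times10^{-9}$ for each branching ratio. This is within 15\% of the
numerical results in Eq.~(\ref{btree}), which supports the use of the
threshold approximation.

The expansion $R=1+8m^2/7m_\rho^2+\dots$ shows that $\rho$ exchange gives
$c_m=1/m_\rho^2$. It does not contribute to $l_1+l_2$, the only combination
of these two constants in $\Lambda$. One may thus replace $1+8c_mm^2/7$ by
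$R$ in Eq.~(\ref{ratio}) without double counting. If $F_3(s_0)$ is held fixed
by the measured $\omega\to3\pi$ rate, the five pion widths are multiplied by
${\cal K}=|1-\delta/R|^2$. Allowing for the dependence $-\ln m^2$ of the
$\bar l_i$, one finds
\begin{equation}
\begin{array}{llll}
m=m_{\pi^+}:\quad&R=1.13,\quad&\delta=0.32+0.48i,\quad&{\cal K}=0.70,\\
m=m_\omega/5:&R=1.26,&\delta=0.36+0.61i,&{\cal K}=0.75.
\end{array}
\end{equation}
The errors of the $\bar l_i$ move ${\cal K}$ by 0.04, and a change of
$8c_m/7+c_5$ by $1/m_\rho^2$ moves it by less than 0.05. The main uncertainty
comes from higher orders. The term $|\delta/R|^2\simeq0.3$ is formally of the
next order, and without it ${\cal K}=0.43$ in both cases. Taking its size as
the error, we estimate ${\cal K}=0.7\pm0.3$. Applied to Eq.~(\ref{btree}),
this gives
\begin{equation}
B_{\omega\to\pi^+\pi^-3\pi^0}\simeq(2.5\pm1.1)\times10^{-9},\qquad
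B_{\omega\to2\pi^+2\pi^-\pi^0}\simeq(2.3\pm1.0)\times10^{-9}.
\label{final}
\end{equation}
The errors are not rigorous bounds. The threshold value of the correction has
been used over the whole phase space. Its overlap with the $\rho$ width
contained in Eq.~(\ref{btree}) has been ignored; that width changes
$|F_5^{\rm tree}|^2$ by less than 10\%. Electromagnetic corrections are
omitted, and so is the model dependent enhancement from $a_1$ exchange
\cite{ak05}, which is of higher order except for its share in the low energy
constants.

In $e^+e^-$ annihilation, the central values in Eq.~(\ref{final}) correspond
to a peak cross section
$12\pi B_{\omega\to e^+e^-}B_{\omega\to5\pi}/m_\omega^2$ of about 4 fb in
each mode. If ${\bf n}_0$ is the beam direction, Eq.~(\ref{univ}) gives for
both modes an angular distribution proportional to
\begin{equation}
|{\bf K}_+\times{\bf K}_-|^2-\left({\bf n}_0\cdot[{\bf K}_+\times{\bf K}_-]
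\right)^2 .
\end{equation}
This is the distribution obtained in Ref.~\cite{ak00} from the dominant
diagrams. Near threshold it follows from symmetry alone and is not changed by
the loops, so it cannot discriminate between chiral models.

The dynamical information lies in the ratio of the five pion and three pion
rates. A measurement of this ratio in $e^+e^-$ annihilation or
photoproduction would test Eq.~(\ref{ratio}), in which the one-loop term is
larger than the effect of $\rho$ exchange.

\end{document}
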